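\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{times}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\DeclareMathOperator{\dist}{dist}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Short proofs on parallel geodesics and\\ minimal stable length of random groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tsai proved that in a random group at density $d<1/6$, long parallel geodesics bound diagrams with a single layer of faces. He deduced that at most $2+\frac{4d}{1-6d}$ long geodesics can be pairwise parallel, and that the minimal stable length is $1$. We give short proofs of the three results. By counting edges in chains modulo $2$, we show that there are at most two long pairwise parallel geodesics at every density $d<1/4$. The minimal stable length is then $1$ in this larger range. Neither proof uses the single-layer theorem.
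\end{abstract}
\tableofcontents

\section{Introduction}

\paragraph{Random groups.} Fix $m\geq2$ and $0\leq d\leq 1$. Let $B_\ell$ be the set of cyclically reduced words of length at most $\ell$ over $X=\{x_1,\dots,x_m\}$. Gromov's \textit{random group} \cite{Gro93} is $G_\ell(m,d)=\langle X|R_\ell\rangle$, where $R_\ell$ is a uniformly random subset of $B_\ell$ with $\lfloor|B_\ell|^d\rfloor$ elements. An event holds \textit{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $\ell\to\infty$. For $d<1/2$, the group is a.a.s.\ $\delta$-hyperbolic with $\delta=4\ell/(1-2d)$.

This article reproves the theorems of Tsai \cite{Tsa24} on the geodesics of these groups. Our probabilistic input consists of two known theorems, recalled in Section \ref{sec prelim}, which are also the starting point of \cite{Tsa24}.

\paragraph{Parallel geodesics.} Two finite geodesics of the Cayley graph are \textit{parallel} if they are disjoint, their initial points are within $10\delta$ of each other, and so are their terminal points. Two bi-infinite geodesics are parallel if they are disjoint and have the same endpoints at infinity. A \textit{band diagram} fills the space between two parallel geodesics (Definition \ref{def band}). It is a \textit{1-layer} diagram if each of its faces meets both of them.

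\begin{thm*}[Theorem \ref{thm ladder}] If $d<1/6$, then a.a.s.\ any two parallel geodesics of $G_\ell(m,d)$ of lengths at least $1200\ell$ bound a 1-layer band diagram, after at most $350\ell$ edges are removed from each of their ends.
\end{thm*}

This is \cite[Theorem 4.6]{Tsa24} with smaller constants. Diagrams of this shape were found earlier at $d<1/6$ by Mackay \cite{Mac16}, under the name of ladders, in particular for geodesic bigons. Our proof is a shortened form of Tsai's area count. It does without the conditions $C(p)$ and $\widetilde C(p)$, and it does not distinguish cases according to how two faces intersect.

\paragraph{Number of parallel geodesics.} Gruber and Mackay \cite{GM21} introduced the idea of bounding the number of parallel geodesics by a non-planar isoperimetric inequality, in the triangular model. Following them, Tsai obtained the bound $2+\frac{4d}{1-6d}$ for $d<1/6$ \cite[Theorem 5.1]{Tsa24}. His proof glues together one 1-layer diagram for each pair of geodesics. The resulting complex need not be reduced, and most of the work goes into estimating its reduction degree.

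\begin{thm*}[Theorem \ref{thm two}] If $d<1/4$, then a.a.s.\ every family of pairwise parallel geodesics of $G_\ell(m,d)$ of lengths at least $\frac{5000}{1-4d}\ell$ has at most two members.
\end{thm*}

The new step is to replace diagrams by sets of cells of the Cayley complex, viewed as chains modulo $2$. A set of cells is always reduced, so there is no reduction degree to estimate, and the shape of the diagrams no longer matters. Given three geodesics, we fill between the first and the second, and between the first and the third. The intersection of the two fillings and their two differences are three sheets meeting along a common $1$-chain. This chain cannot be shorter than a geodesic, which forces more overlap between cells than a density below $1/4$ allows.

\paragraph{Minimal stable length.} Delzant \cite{Del96} showed that a loxodromic element of a hyperbolic group permutes a finite family of parallel geodesics. In our setting it therefore preserves one geodesic or exchanges two. In the second case, a small stable length would give a short cycle in the Cayley graph. This proves the following theorem, which is \cite[Theorem 6.3]{Tsa24} when $d<1/6$.

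\begin{thm*}[Theorem \ref{thm stable}] If $d<1/4$, then a.a.s.\ the least stable length of a non-trivial element of $G_\ell(m,d)$ equals $1$.
\end{thm*}

\section{Preliminary: isoperimetric inequalities in random groups}\label{sec prelim}

\paragraph{Diagrams and cells.} A \textit{diagram} $Y$ is a finite connected 2-complex whose edges and faces are labeled, compatibly, by generators and relators. We write $|Y|$ for its number of faces and $Y^{(1)}$ for its set of undirected edges. It is \textit{reduced} if no two faces with the same relator read the same oriented edge at the same position. A \textit{van Kampen diagram} $D$ is a planar simply connected diagram, not necessarily a disk, and $|\partial D|$ is the length of its boundary path. Every closed path in the Cayley graph bounds a reduced van Kampen diagram, which is a disk if the path is a simple cycle \cite{LS77}.

We reserve the word \textit{cell} for the 2-cells of the Cayley complex. There is one for each base vertex and each relator, so every finite connected subcomplex is a reduced diagram.

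A \textit{maximal arc} of a diagram is a maximal reduced path whose interior vertices have degree $2$ and are not base points of faces. A diagram has \textit{complexity} $K$ if it has at most $K$ faces and at most $K$ maximal arcs, and each face boundary is a concatenation of at most $K$ maximal arcs.

\paragraph{Random groups.} We use the following two results.

\begin{thm}[Gromov \cite{Gro93}, Ollivier \cite{Oll05,Oll07}]\label{thm planar} Let $d<1/2$ and $\varepsilon>0$. A.a.s.\ $G_\ell(m,d)$ is torsion free and $\delta$-hyperbolic with $\delta=4\ell/(1-2d)$, and its reduced van Kampen diagrams all satisfy
\begin{equation}\label{eq planar}
|\partial D|\geq(1-2d-\varepsilon)\ell|D|.
\end{equation}
\end{thm}

Ollivier works with relators of length exactly $\ell$; we quote the theorem in the form used in \cite[Theorem 2.5]{Tsa24}. Our arguments are the same in both models. Hyperbolicity is understood in the sense of slim triangles, so geodesic quadrilaterals are $2\delta$-slim. Another convention would only change the numerical constants.

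\begin{thm}[{\cite[Theorem 1.4]{Tsa22}}, reduced case; see also \cite{Odr21,MP15}]\label{thm nonplanar} Let $d<1/2$ and $\varepsilon,K>0$. A.a.s.\ the reduced diagrams of complexity $K$ of $G_\ell(m,d)$ all satisfy
\begin{equation}\label{eq nonplanar}
|Y^{(1)}|\geq(1-d-\varepsilon)\ell|Y|.
\end{equation}
\end{thm}

\paragraph{Standing assumptions.} From now on $d<1/4$. We fix constants
\[\theta=1-4d,\qquad C=5000/\theta,\qquad 0<\varepsilon\leq\theta/8,\qquad\lambda=1-2d-\varepsilon.\]
Then $\delta<8\ell$, $d+\varepsilon<1/4$ and $2\lambda-1>\theta/2$. If $d<1/6$, we take $\varepsilon$ small enough that $\lambda>2/3$. We assume that $\ell\geq16$ and that $G=G_\ell(m,d)$ satisfies the conclusions of Theorems \ref{thm planar} and \ref{thm nonplanar}, with $K=7(9C)^2$. This holds a.a.s., and everything that follows is deterministic.

The next lemma collects facts of a familiar kind; compare \cite{OW11,MP15}.

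\begin{lem}\label{lem basic}\quad
\begin{enumerate}[(i)]
\item Every non-trivial reduced closed path in the Cayley graph has length at least $(1-d-\varepsilon)\ell>3\ell/4$.
\item The boundary of a cell, and hence of a face of a van Kampen diagram, is a simple cycle. Reduced paths of length at most $\ell/3$ are geodesics.
\item Every union $Y$ of at most $9C$ cells satisfies \eqref{eq nonplanar}.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The path contains a simple cycle, which bounds a reduced disk diagram. If this diagram has one face, apply \eqref{eq nonplanar}. Otherwise the cycle has length at least $2\lambda\ell>\ell$ by \eqref{eq planar}.

(ii) A non-simple cell boundary splits into two reduced closed paths, one of them of length at most $\ell/2$. The union of two distinct reduced paths of length at most $\ell/3$ with the same endpoints contains a cycle of length at most $2\ell/3$. Both are excluded by (i).

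(iii) We may assume that $Y$ is connected, with $n\leq9C$ cells. Let $f,f'$ be two of them. An arc of $\partial f'$ meeting $\partial f$ exactly at its endpoints can be closed up by at most half of $\partial f$, so it is longer than $\ell/4$ by (i). Hence there are at most three such arcs. Every vertex of $\partial f$ of degree at least $3$ in $Y$ is an endpoint of such an arc for some $f'$. Counting the $n$ base points as well, we see that $\partial f$ consists of at most $7n$ maximal arcs. So $Y$ has complexity $7n^2\leq K$.
\end{proof}

\section{Band diagrams between parallel geodesics}\label{sec band}

\begin{defi}[{\cite{Tsa24}}]\label{def band} Let $\gamma_1,\gamma_2$ be finite parallel geodesics. A \textup{band diagram} between them is a reduced disk diagram whose boundary is divided into four paths. Two opposite paths $s_1,s_2$, the \textup{sides}, map to subpaths of $\gamma_1,\gamma_2$. The other two are the \textup{ends}. One maps to a subpath of a geodesic joining the initial points of $\gamma_1,\gamma_2$, and the other to a subpath of a geodesic joining their terminal points. A face that meets both sides is a \textup{1-layer face}.
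\end{defi}

Band diagrams exist when $\gamma_1,\gamma_2$ are longer than $20\delta$. Indeed, join the initial points by a geodesic, and likewise the terminal points. These two geodesics are disjoint. In each of them keep a minimal subpath joining $\gamma_1$ to $\gamma_2$. Together with subpaths of $\gamma_1$ and $\gamma_2$, they form a simple cycle, which we fill.

In any band diagram, the ends have length at most $10\delta<80\ell$, and $s_i$ misses at most $80\ell$ edges at each end of $\gamma_i$. Moreover,
\begin{equation}\label{eq half}
\text{a face has at most $\ell/2$ edges on each side,}
\end{equation}
because the side is a geodesic and the boundary of the face has diameter at most $\ell/2$. This gives \cite[Theorem 4.3]{Tsa24} at once.

\begin{thm}\label{thm face} If $d<1/4$, then a.a.s.\ every band diagram between parallel geodesics of lengths at least $\frac{400}{1-4d}\ell$ contains a 1-layer face.
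\end{thm}
\begin{proof}
Let $D$ be the diagram and put $S=|s_1|+|s_2|$, so that $S\geq480\ell/\theta$. By \eqref{eq planar}, $\lambda\ell|D|\leq S+160\ell$. Hence some face has at least
\begin{equation}\label{eq average}
\frac S{|D|}\geq\frac{S}{S+160\ell}\,\lambda\ell
\end{equation}
edges on the sides. Since $(2\lambda-1)S>160\ell$, this is more than $\ell/2$. By \eqref{eq half}, the face meets both sides.
\end{proof}

Bi-infinite geodesics with the same endpoints are at Hausdorff distance at most $2\delta$. So pairwise parallel bi-infinite geodesics contain arbitrarily long pairwise parallel finite subpaths.

\begin{cor}\label{cor close} Parallel bi-infinite geodesics $\gamma_1,\gamma_2$ of $G$ satisfy $2\dist(\gamma_1,\gamma_2)\leq(2d+\varepsilon)\ell$.
\end{cor}
\begin{proof}
Take a band diagram between long parallel subpaths, and the face given by \eqref{eq average}. Its boundary contains two edge-disjoint arcs from $s_1$ to $s_2$ that use no edge of the sides. Their total length is at most $\ell-\lambda\ell S/(S+160\ell)$. Now let $S\to\infty$.
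\end{proof}

The rest of this section is not used in Sections \ref{sec number} and \ref{sec stable}.

\begin{thm}\label{thm ladder} If $d<1/6$, then a.a.s.\ the following holds. Let $\gamma_1,\gamma_2$ be finite parallel geodesics of lengths at least $L\geq1200\ell$. By removing at most $350\ell$ edges from each of their ends, one obtains parallel geodesics $\gamma_1',\gamma_2'$, of lengths at least $L-700\ell$, that have a 1-layer band diagram.
\end{thm}
\begin{proof}
Let $D$ be a band diagram between $\gamma_1$ and $\gamma_2$. By Theorem \ref{thm face} it has 1-layer faces. They are embedded disks, so by planarity they come in a linear order $f_1,\dots,f_n$ from left to right, and the boundary of each contains exactly two arcs that join $s_1$ to $s_2$ and otherwise avoid the sides. We call these arcs \textit{crossings}.

The region between the two crossings of $f_j$ is bounded by them and by two subpaths of the sides. These subpaths are geodesics, so they are no longer than the two remaining arcs of $\partial f_j$. The region thus has perimeter at most $\ell<2\lambda\ell$, and by \eqref{eq planar} it is just $f_j$.

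The crossings therefore cut $D$ into $f_1,\dots,f_n$ and $n+1$ \textit{gaps}. A gap $E$ is a reduced van Kampen diagram, possibly not a disk. It is bounded by subpaths $t_1,t_2$ of the sides and by two paths $u,v$, each of which is a crossing or an end (Figure \ref{fig gap}). Every edge of $t_1\cup t_2$ lies on a face of $E$, and no face of $E$ meets both sides. By \eqref{eq half},
\begin{equation}\label{eq gap}
|t_1|+|t_2|\leq|E|\ell/2.
\end{equation}

\begin{figure}[h]
\centering
\begin{tikzpicture}
\fill[gray!20] (-2.7,0) rectangle (2.7,1.4);
\fill[gray!40] (-1.2,0) rectangle (1.2,1.4);
\draw[very thick] (-3.3,0)--(3.3,0);
\draw[very thick] (-3.3,1.4)--(3.3,1.4);
\foreach \x in {-2.7,-1.2,1.2,2.7}{\draw (\x,0)--(\x,1.4);}
\node at (-2.1,0.7) {$f$};
\node at (2.1,0.7) {$f'$};
\node at (0,0.7) {$E$};
\node at (-1.4,0.7) {\scriptsize $u$};
\node at (1.4,0.7) {\scriptsize $v$};
\node at (0,1.6) {\scriptsize $t_1$};
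\node at (0,-0.2) {\scriptsize $t_2$};
\node at (3.6,1.4) {$s_1$};
\node at (3.6,0) {$s_2$};
\end{tikzpicture}
\caption{A gap. The paths $u,v$ may intersect, and $t_1,t_2$ may be trivial.}
\label{fig gap}
\end{figure}

\textit{Inner gaps have no faces.} Let $E$ lie between consecutive 1-layer faces $f\supset u$ and $f'\supset v$. By symmetry, assume $|u|\geq|v|$. Then \eqref{eq planar} and \eqref{eq gap} give
\[\tfrac23(|E|+1)\ell<|\partial(f\cup E)|=|\partial f|-|u|+|v|+|t_1|+|t_2|\leq\ell+|E|\ell/2,\]
so $|E|<2$. Suppose that $E$ has one face. This face misses a side, say $s_2$, so $t_2$ is trivial. As $t_1$ is a geodesic, $|t_1|\leq|u|+|v|$. The diagram $f\cup E\cup f'$ then has three faces and perimeter at most $2\ell<3\lambda\ell$, contradicting \eqref{eq planar}.

Hence $E$ has no face, $t_1$ and $t_2$ are trivial, and $u=v$. We call this path a \textit{rung}. Applying \eqref{eq planar} to $f\cup f'$ gives $|u|<\ell/3$, so rungs are geodesics by Lemma \ref{lem basic}(ii).

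\textit{The two outer gaps are short.} For these, $|u|+|v|\leq81\ell$. So $\frac23|E|\ell\leq81\ell+|E|\ell/2$, which gives $|E|\leq486$ and $|t_i|\leq243\ell$. The right crossing of $f_1$ therefore meets each $\gamma_i$ within $80\ell+243\ell+\ell/2<350\ell$ of its initial point. The same holds for the left crossing of $f_n$ and the terminal points. Since $L\geq1200\ell$, these two crossings are disjoint rungs, and $f_2\cup\dots\cup f_{n-1}$ is the required diagram.
\end{proof}

\begin{rem}
The faces between any two disjoint rungs again form a 1-layer band diagram. We read the restriction clause of \cite[Theorem 4.6]{Tsa24} in this sense. Explicitly, let $\gamma_1'',\gamma_2''$ be parallel subpaths of $\gamma_1',\gamma_2'$, and take the first rung neither of whose endpoints precedes the corresponding $\gamma_i''$. By \eqref{eq half}, one of its endpoints is within $\ell/2$ of the corresponding initial point, so both are within $10\delta+\ell$. Doing the same at the terminal points, we restrict the diagram to $\gamma_1'',\gamma_2''$, up to $10\delta+\ell$ edges at each end.
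\end{rem}

\section{Number of parallel geodesics}\label{sec number}

\begin{thm}\label{thm two} Let $d<1/4$ and $C=5000/(1-4d)$. A.a.s.\ $G_\ell(m,d)$ has no three pairwise parallel geodesics of lengths at least $C\ell$, finite or bi-infinite.
\end{thm}

In the proof, finite sets of edges or of cells of the Cayley complex are identified with chains modulo $2$, so that $+$ is the symmetric difference. The boundary $\partial A$ of a set $A$ of cells is the set of edges that lie on an odd number of cells of $A$. The chain of a path is the set of edges it traverses an odd number of times.

\begin{proof}
Suppose that $\gamma_1,\gamma_2,\gamma_3$ are such geodesics. Passing to subpaths, we may assume that they are finite.

\medskip
\textit{Step 1: three paths with common endpoints.} Put $T=\lceil C\ell\rceil$, and let $p_1$ be the subpath of $\gamma_1$ from $x=\gamma_1(0)$ to $y=\gamma_1(T)$. Let $i\in\{2,3\}$. As quadrilaterals are $2\delta$-slim, $y$ is within $12\delta<100\ell$ of a vertex $y_i$ of $\gamma_i$. Let $p_i$ be the path that goes from $x$ to $\gamma_i(0)$ by a geodesic, follows $\gamma_i$ to $y_i$, and goes to $y$ by a geodesic.

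Let $W$ be the set of edges of the four connecting geodesics, and $P$ the set of edges of the three subpaths of $\gamma_1,\gamma_2,\gamma_3$ that we used. By the triangle inequality,
\begin{equation}\label{eq sizes}
|W|\leq400\ell,\qquad|P|\leq3T+400\ell.
\end{equation}
Since the $\gamma_i$ are disjoint, an edge outside $W$ belongs to exactly one of the chains $p_1,p_2,p_3$ if it is in $P$, and to none of them otherwise.

\medskip
\textit{Step 2: three sheets.} For $i=2,3$, the closed path $p_1p_i^{-1}$ has length at most $2T+400\ell$. By \eqref{eq planar}, it bounds a diagram with at most $4C+804$ faces. Let $A_i$ be the set of cells that are the image of an odd number of these faces. Then $\partial A_i=p_1+p_i$. The set $Y=A_2\cup A_3$ has at most $9C$ cells, and it is the disjoint union of
\[Y_1=A_2\cap A_3,\qquad Y_2=A_2+Y_1,\qquad Y_3=A_3+Y_1.\]
Put $z=p_1+\partial Y_1$. Then
\begin{equation}\label{eq sheets}
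\partial Y_i=p_i+z\qquad\text{for }i=1,2,3.
\end{equation}
As $\partial z=\partial p_1$, the only vertices of odd degree in the graph $z$ are $x$ and $y$. So $z$ contains a path from $x$ to $y$, and $|z|\geq T$.

\medskip
\textit{Step 3: counting edges.} Let $\deg(e)$ be the number of cells of $Y$ containing the edge $e$. Give $e$ the weight $w(e)=3\deg(e)-4$ if $\deg(e)\geq1$, and $w(e)=0$ otherwise. By Lemma \ref{lem basic}(iii),
\begin{equation}\label{eq upper}
\sum_ew(e)\leq3\ell|Y|-4|Y^{(1)}|\leq-(1-4d-4\varepsilon)\ell|Y|\leq-\frac\theta2\,\ell|Y|.
\end{equation}
For $e\notin W$, equation \eqref{eq sheets} determines how many of the three boundaries $\partial Y_i$ contain $e$:
\[
\begin{array}{c|c|c|c}
 & \#\{i: e\in\partial Y_i\} & \deg(e) & w(e)\\ \hline
e\notin z,\ e\notin P & 0 & \text{even} & \geq0\\
e\notin z,\ e\in P & 1 & \geq1 & \geq-1\\
e\in z,\ e\in P & 2 & \geq2 & \geq2\\
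e\in z,\ e\notin P & 3 & \geq3 & \geq5
\end{array}
\]
In every row, $w(e)\geq3\cdot\mathbf 1_z(e)-\mathbf 1_P(e)$. For $e\in W$ we use only $w(e)\geq-1$. Summing, and using $|z|\geq T$ and \eqref{eq sizes}, we get
\[\sum_ew(e)\geq3(T-|W|)-|P|-|W|\geq-2000\ell.\]
Together with \eqref{eq upper}, this gives $|Y|\leq4000/\theta$. But by the table, every edge of $P\setminus W$ lies on a cell of $Y$. So $\ell|Y|\geq T-400\ell$, and $|Y|\geq C-400>4000/\theta$. This is a contradiction.
\end{proof}

\section{Minimal stable length at density \texorpdfstring{$d<1/4$}{d<1/4}}\label{sec stable}

Write $|x-y|$ for the word metric. The \textit{translation length} and the \textit{stable length} of $u\in G$ are
\[[u]=\min_{x\in G}|ux-x|,\qquad[u]^\infty=\lim_{n\to\infty}\frac{|u^nx-x|}n.\]
The limit is independent of $x$, and $[u]^\infty\leq[u]$. In particular, if $u$ translates a bi-infinite geodesic along itself by $t$ edges, then $[u]^\infty=[u]=t$. Since $G$ is hyperbolic and torsion free, every $u\neq1$ is loxodromic: $(u^n)_{n\in\mathbb Z}$ is a quasi-geodesic, with two endpoints $u^{\pm\infty}$ \cite{CDP90}.

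The next lemma and its proof are due to Delzant. We include the proof for completeness.

\begin{lem}[{\cite[Proposition 3.1]{Del96}}]\label{lem Delzant} A loxodromic element $u$ permutes a non-empty finite family of pairwise disjoint geodesics going from $u^{-\infty}$ to $u^{+\infty}$.
\end{lem}
\begin{proof}
Order the letters of $X^\pm$. Call an oriented geodesic \textit{special} if each of its finite subpaths has the lexicographically least label among the geodesics with the same initial and terminal vertices. There is exactly one special geodesic from any vertex to any other. Let $\mathcal F$ be the set of special geodesics from $u^{-\infty}$ to $u^{+\infty}$, up to reparametrization. It is invariant under $u$. It is non-empty, because the special geodesics from $u^{-n}$ to $u^n$ stay uniformly close to the quasi-geodesic $(u^j)$, so that a subsequence converges.

Fix $\gamma\in\mathcal F$. Each member of $\mathcal F$ passes through the balls of radius $2\delta$ around $\gamma(-n)$ and $\gamma(n)$, and its portion between them is determined by one vertex in each ball. Letting $n\to\infty$, we get $|\mathcal F|\leq b^2$, where $b$ is the number of vertices of such a ball. Hence some power $u^N$, $N\geq1$, translates every member along itself. If two members share a vertex $x$, they share all the vertices $u^{Nj}x$, $j\in\mathbb Z$, and they coincide by uniqueness.
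\end{proof}

\begin{thm}\label{thm stable} If $d<1/4$, then a.a.s.\ every non-trivial $u\in G_\ell(m,d)$ satisfies
\[[u]^\infty=[u]\qquad\text{or}\qquad[u]^\infty\geq\frac{1-3d-2\varepsilon}4\,\ell>\frac\ell{16}.\]
In particular, the minimum of $[u]^\infty$ over all $u\neq1$ is $1$.
\end{thm}
\begin{proof}
By Theorem \ref{thm two}, the family of Lemma \ref{lem Delzant} has at most two members. If $u$ preserves one of them, then $[u]^\infty=[u]$. Otherwise $u$ exchanges two parallel geodesics $\gamma_1,\gamma_2$, and $u^2$ translates each of them by $2[u]^\infty$ edges.

Let $q$ be a shortest path from $\gamma_1$ to $\gamma_2$, with endpoints $a_1\in\gamma_1$ and $a_2\in\gamma_2$. The paths $q$ and $u^2q$ have no edge on $\gamma_1\cup\gamma_2$. Together with the segments $[a_i,u^2a_i]\subset\gamma_i$, they therefore form a reduced closed path, of length $2|q|+4[u]^\infty$. By Lemma \ref{lem basic}(i) and Corollary \ref{cor close},
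\[(1-d-\varepsilon)\ell\leq2|q|+4[u]^\infty\leq(2d+\varepsilon)\ell+4[u]^\infty.\]
This is the second alternative.

In both cases $[u]^\infty\geq1$. Finally, the generator $x_1$ is non-trivial by Lemma \ref{lem basic}(i), and $[x_1]^\infty\leq1$.
\end{proof}

\end{document}
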